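\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\II{\mathbb{I}}
\def\Rcal{\mathcal R}
\def\Ncal{\mathcal N}

\begin{document}
\title{Structured Correlation Detection: A Short Proof by Spherical Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wang, Fan, Pocock and Yuan showed that, for two independent Gaussian images with $n$ pixels, the largest log-likelihood ratio for correlation over structured regions of size about $A$ is $2\log(n/A)+O_p(\log\log(n/A))$. This theorem underlies the optimality of their size-corrected scan. We give a short, self-contained proof that needs one assumption fewer. Its main step is an increment inequality for sample correlations, which follows from the moments of a single coordinate of a random unit vector. We also give short proofs of the resulting detection boundary. For regions of size $o(\sqrt{\log n})$, we show that the original power statement needs a correction of two degrees of freedom, and we prove the corrected statement.
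\end{abstract}

\section{Introduction}
\label{sec:intro}

In dual-channel fluorescence microscopy, an interaction between two molecules shows up as correlation between the channels on some part of the image. That part is not known beforehand, so one searches a library of shapes and must account for the search when judging significance.

\cite{wang2016} model the problem as follows. Independent bivariate normal pairs $(X_i,Y_i)$ are observed on an index set $\II$ with $n$ elements. They share unknown marginal means and variances. Under the null hypothesis $H_0$, every pair is uncorrelated. Under the alternative, the pairs in one region $R$ from a library $\Rcal\subset 2^{\II}$ have correlation $\rho$, where $0<|\rho|<1$, and the others remain uncorrelated. The central theorem of that paper locates the null maximum of the likelihood ratio statistics over regions of a given size. It dictates how statistics of different sizes should be compared, and leads to an optimal test. A journal version appeared as \cite{wang2021}; our numbering and comments refer to the preprint of April 2016.

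Calibration by size has a long history in multiscale testing. See, e.g., \cite{ds2001}, \cite{dw2008}, \cite{walther2010}, \cite{chan2013} and \cite{sharpnack2018}. The general maximal inequalities in this literature take a bound on increments as a hypothesis. For correlations, that bound is the main difficulty, because every region has its own sample means and variances. \cite{wang2016} expand a difference of squared correlations, estimate the resulting sums and ratios one at a time, and transfer the estimate to the likelihood ratios. Their proof of the null theorem draws on six lemmas, and the calculations are written out for known means.

We avoid the expansion by treating a sample correlation $r_R$ as the inner product of two random unit vectors. When one region lies inside another, its unit vectors are normalized projections of those of the larger region. A few lines then give, under $H_0$,
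$$
\left\|\sqrt{|R|-2}\;r_R-\sqrt{|S|-2}\;r_S\right\|_p\le 16p\left(1-{|R\cap S|\over\sqrt{|R||S|}}\right)^{1/2}
$$
for every $p\ge2$, where $\|\cdot\|_p$ is the $L^p$ norm. The regions need not be large or overlap, sample means are included exactly, and no random denominator has to be estimated. This inequality, the exact null density and one geometric series prove the theorem.

The spherical representation goes back to \cite{fisher1915}. It is used for correlation screening by \cite{hero2011} and for Studentized contrasts by \cite{walther2021}. From \cite{wang2016} we retain the reduction to nested regions and the plan of chaining from a fine net. Chaining with a moment adapted to the desired tail probability is also a known device; see, e.g., \cite{dirksen2015}. Our contribution is the increment inequality and the shortening it permits. Only textbook facts are used without proof.

Section \ref{sec:meth} states the null theorem and recalls the tests. Section \ref{sec:th} describes their power, including the correction for very small regions. Section \ref{sec:proof} contains the proofs, and the Appendix supplies the three lemmas they use.

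\section{Structured Correlation Detection}
\label{sec:meth}

\subsection{Likelihood ratio statistics}

All regions have at least three elements. Let $r_R$ be the Pearson correlation of $\{(X_i,Y_i):i\in R\}$, with both variables centered at their sample means on $R$, and set
$$
L_R=-(|R|-2)\log(1-r_R^2).
$$
Regions are grouped by size and compared by overlap:
$$
\Rcal(A)=\{R\in\Rcal: A/2<|R|\le A\},\qquad d(R,S)=1-{|R\cap S|\over\sqrt{|R||S|}}.
$$
An $\epsilon$-net of $\Rcal(A)$ is a subset of $\Rcal$ that contains, for each $R\in\Rcal(A)$, some $S$ with $d(R,S)\le\epsilon$. Write $N(A,\epsilon)$ for the least size of such a net. We use two conditions, with positive constants that do not depend on $A$ or $n$:
\begin{equation}
\label{eq:pack}
\Rcal(A)\mbox{ contains at least }c_3\,n/A\mbox{ pairwise disjoint regions},
\end{equation}
\begin{equation}
\label{eq:entropy}
N(A,\epsilon)\le c_4{n\over A}\left(\log{n\over A}\right)^{c_5}\epsilon^{-c_6},\qquad 0<\epsilon<1.
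\end{equation}
\cite{wang2016} also assume that $|\Rcal(A)|\le c_1nA^{c_2}$. We do not need this counting condition.

\begin{theorem}
\label{th:emp}
Under $H_0$ and (\ref{eq:entropy}), there is a constant $C=C(c_4,c_6)$ such that, for $A<n$ and $x\ge6$,
\begin{equation}
\label{eq:tail}
\PP\left\{\max_{R\in\Rcal(A)}L_R>x\right\}\le C{n\over A}\left(\log{n\over A}\right)^{c_5}x^{3c_6}e^{-x/2}.
\end{equation}
Consequently, uniformly in $n$ and $A\le n/4$,
\begin{equation}
\label{eq:maxupper}
\max_{R\in\Rcal(A)}L_R\le 2\log(n/A)+O_p(\log\log(n/A)).
\end{equation}
For those $A$ that also satisfy (\ref{eq:pack}),
\begin{equation}
\label{eq:maxeq}
\max_{R\in\Rcal(A)}L_R= 2\log(n/A)+O_p(\log\log(n/A)).
\end{equation}
\end{theorem}

Assertions (\ref{eq:maxupper}) and (\ref{eq:maxeq}) form Theorem 1 of \cite{wang2016}. The restriction $A\le n/4$ only keeps the iterated logarithm positive and away from zero. For larger $A$, (\ref{eq:tail}) shows that the maximum is $O_p(1)$.

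\subsection{Size-corrected likelihood ratio statistics}

For the tests we adopt the convention of \cite{wang2016} that $|R|\le n/4$ for all $R\in\Rcal$. With $\ell_R=\log(n/|R|)$, their statistic is
$$
T^\ast=\max_{R\in\Rcal}{L_R-2\ell_R\over\log\ell_R}.
$$
They also propose a faster version. Let $\Rcal_k=\Rcal(2^{1-k}n)$ and $k_\ast=\lfloor\log_2n-2\log_2\log n\rfloor$. The statistic $\tilde T^\ast$ is the same maximum after each $\Rcal_k$ with $k\le k_\ast$ has been replaced by a smallest $1/(4k^2)$-net of it. Fix $\alpha\in(0,1)$. The two tests reject when $T^\ast>q_\alpha$ and $\tilde T^\ast>\tilde q_\alpha$, respectively, where $q_\alpha$ and $\tilde q_\alpha$ are the null $(1-\alpha)$-quantiles.

\section{Optimality}
\label{sec:th}

In this section $R$ and $\rho$ may depend on $n$, and limits are taken as $n\to\infty$.

\begin{theorem}
\label{th:upper}
Let (\ref{eq:entropy}) hold, and let $R\in\Rcal$ carry correlation $\rho$. Suppose that
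\begin{equation}
\label{eq:upper}
(|R|-2)\log{1\over1-\rho^2}\ge(2+\delta_n)\ell_R,\qquad \delta_n\sqrt{\ell_R}\to\infty.
\end{equation}
Then $\PP\{T^\ast>q_\alpha\}\to1$ and $\PP\{\tilde T^\ast>\tilde q_\alpha\}\to1$.
\end{theorem}

Theorem 2 of \cite{wang2016} asserts this conclusion under
\begin{equation}
\label{eq:orig}
|R|\log{1\over1-\rho^2}\ge(2+\delta_n)\ell_R,\qquad \delta_n\sqrt{\ell_R}\to\infty,\qquad |R|\to\infty.
\end{equation}
Multiplying by $1-2/|R|$ gives the inequality in (\ref{eq:upper}), with $\delta_n$ replaced by $\delta_n(1-2/|R|)-4/|R|$. Hence Theorem \ref{th:upper} yields the original assertion whenever $\liminf\delta_n|R|>4$. This is automatic if $|R|$ is at least of order $\sqrt{\log n}$, or if $\delta_n$ stays away from zero. Below the constant $4$ the original assertion is false, so some correction is unavoidable.

\begin{proposition}
\label{pr:small}
Let $\Rcal$ consist of $\lfloor n/m\rfloor$ disjoint regions of size $m$, where $m\to\infty$ and $m=o(\sqrt{\log n})$. Fix $c\in(0,4)$, put $\delta_n=c/m$, and choose $\rho$ to give equality in (\ref{eq:orig}). Then (\ref{eq:entropy}), (\ref{eq:orig}) and the counting condition hold, but both tests have power at most $\alpha+o(1)$.
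\end{proposition}

The correction does not affect the leading constant $2$. That no test can improve this constant is the content of Theorem 3 of \cite{wang2016}, which we include for completeness.

\begin{theorem}
\label{th:lower}
Consider any sequence of tests of level $\alpha$.
\begin{itemize}
\item[(i)] Let $A\le n/4$ satisfy (\ref{eq:pack}), and let $0<\delta_n<2$ satisfy $\delta_n\sqrt{\log(n/A)}\to\infty$. Then the power is at most $\alpha+o(1)$ at some alternative with $R\in\Rcal(A)$ and $-|R|\log(1-\rho^2)=(2-\delta_n)\ell_R$.
\item[(ii)] If $|R|\to\infty$ and $-|R|\log(1-\rho^2)$ is bounded, then the power at $(R,\rho)$ stays away from one.
\end{itemize}
\end{theorem}

\section{Proofs of Main Results}
\label{sec:proof}

The statistics are invariant under changes of location and scale in each channel, so we take all means to be zero and all variances to be one. Define
$$
Z_R=\sqrt{|R|-2}\;r_R,\qquad \phi_\nu(y)=\nu(1-e^{-y/\nu})\quad(y\ge0).
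$$
The function $\phi_\nu(y)$ increases in both $y$ and $\nu$, and
\begin{equation}
\label{eq:phi}
Z_R^2=\phi_{|R|-2}(L_R),\qquad y-{y^2\over2\nu}\le\phi_\nu(y)\le y.
\end{equation}
Since $1-2d(R,S)\le(1-d(R,S))^2\le|R\cap S|/|S|$, we also have
\begin{equation}
\label{eq:d}
|S\setminus R|\le2d(R,S)\,|S|.
\end{equation}
In particular, $2d(R,S)\ge1/(|R|+1)$ whenever $S\ne R$. To see this, apply (\ref{eq:d}) as written if $R\subset S$, and with the two sets exchanged otherwise.

\begin{proof}[Proof of Theorem \ref{th:emp}]
The Euclidean distance between ${\bf 1}_R/\sqrt{|R|}$ and ${\bf 1}_S/\sqrt{|S|}$ is $\sqrt{2d(R,S)}$, so $\sqrt d$ is a metric. Take a smallest $\epsilon/4$-net, and select a member of $\Rcal(A)$ from each of its balls. This produces an $\epsilon$-net contained in $\Rcal(A)$ with at most $K\epsilon^{-c_6}$ members, where $K=4^{c_6}c_4(n/A)(\log(n/A))^{c_5}$.

Fix $x\ge2$ and put
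$$
p=x+4c_6,\qquad \epsilon_j={16^{-j}\over(64p)^2x}\quad(j\ge0).
$$
Let $\Ncal_j\subset\Rcal(A)$ be an $\epsilon_j$-net as above, and let $M_j=\max_{R\in\Ncal_j}|Z_R|$. For large $j$ we have $\Ncal_j=\Rcal(A)$. For $j\ge1$, pair each $R\in\Ncal_j$ with some $S\in\Ncal_{j-1}$ such that $d(R,S)\le\epsilon_{j-1}$. Lemma \ref{lem:inc} gives $\|Z_R-Z_S\|_p\le4^{-j}/\sqrt x$. By Markov's inequality and a union bound,
$$
\PP\left\{M_j>M_{j-1}+{2^{-j}/\sqrt x}\right\}\le K\epsilon_j^{-c_6}2^{-jp}=K\epsilon_0^{-c_6}2^{-jx}.
$$
By Lemma \ref{lem:null},
$$
\PP\left\{\max_{R\in\Ncal_0}L_R>x\right\}\le K\epsilon_0^{-c_6}e^{-x/2}.
$$
These probabilities sum to at most $3K\epsilon_0^{-c_6}e^{-x/2}$.

Suppose that none of these events occurs. Then $M_0\le\sqrt x$ by (\ref{eq:phi}), and so every $R\in\Rcal(A)$ satisfies
$$
Z_R^2\le\left(\sqrt x+1/\sqrt x\right)^2\le x+3.
$$
If $R\in\Ncal_0$, we already know that $L_R\le x$. Any other $R$ is within $\epsilon_0$ of a different region, so that $|R|-2\ge1/(2\epsilon_0)-3\ge(x+4)^2$. For such $R$, (\ref{eq:phi}) gives $\phi_{|R|-2}(x+4)>x+3$, and hence $L_R\le x+4$. We conclude that
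$$
\PP\left\{\max_{R\in\Rcal(A)}L_R>x+4\right\}\le3K\epsilon_0^{-c_6}e^{-x/2}.
$$
As $1/\epsilon_0$ is at most a constant multiple of $x^3$, this proves (\ref{eq:tail}).

Now write $\ell=\log(n/A)\ge\log4>1$. At $x=2\ell+t\log\ell\le(2+t)\ell$, the bound in (\ref{eq:tail}) is at most $C(2+t)^{3c_6}\ell^{c_5+3c_6-t/2}$. Thus there is a $t_0$, depending only on $c_4,c_5,c_6$, such that
\begin{equation}
\label{eq:unif}
\PP\left\{\max_{R\in\Rcal(A)}L_R>2\ell+t\log\ell\right\}\le\ell^{-t/4},\qquad t\ge t_0.
\end{equation}
This proves (\ref{eq:maxupper}).

Finally, statistics on disjoint regions are independent. For $t>0$ with $2\ell-t\log\ell\ge0$, condition (\ref{eq:pack}) and Lemma \ref{lem:null} give
$$
\PP\left\{\max_{R\in\Rcal(A)}L_R\le2\ell-t\log\ell\right\}\le\exp\left(-{c_3\,\ell^{t/2}\over6\sqrt{2\ell+1}}\right).
$$
For larger $t$ the probability is zero. The bound tends to zero as $t\to\infty$, uniformly in $\ell\ge\log4$, and (\ref{eq:maxeq}) follows.
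\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper} (Consistency of $T^\ast$)]
Each $S\in\Rcal$ lies in $\Rcal(2^{-k}n)$ for some $k\ge2$, and then $\ell_S\ge k\log2$. Under $H_0$, (\ref{eq:unif}) therefore gives
$$
\PP\{T^\ast>t\}\le\sum_{k\ge2}(k\log2)^{-t/4},\qquad t\ge t_0.
$$
Since $2\log2>1$, the sum tends to zero as $t\to\infty$. Also $\tilde T^\ast\le T^\ast$. Hence $q_\alpha$ and $\tilde q_\alpha$ are bounded above, uniformly in $n$.

If $\sqrt{L_S}\ge\sqrt{2\ell_S}+b$ with $b>0$, then $(L_S-2\ell_S)/\log\ell_S\ge b$, because $0<\log\ell_S\le\sqrt{\ell_S}$. For either test it is thus enough to find a scanned region $S$ with
\begin{equation}
\label{eq:goal}
\sqrt{L_S}-\sqrt{2\ell_S}\to_p\infty.
\end{equation}
Put $\nu=|R|-2$ and $\lambda=-\nu\log(1-\rho^2)$. For each fixed $b>0$, (\ref{eq:upper}) implies that eventually
\begin{equation}
\label{eq:gap}
\lambda\ge2\ell_R+(3b+b^2)\sqrt{\ell_R}\ge\left(\sqrt{2\ell_R}+b\right)^2.
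\end{equation}
By Lemma \ref{lem:alt}, $\sqrt{L_R}=\sqrt\lambda+O_p(1)$. So (\ref{eq:goal}) holds with $S=R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:upper} (Consistency of $\tilde T^\ast$)]
Let $R\in\Rcal_k$. If $k>k_\ast$, then $R$ is scanned and the preceding argument applies. We may therefore assume $k\le k_\ast$, so that $|R|\ge(\log n)^2$. Fix $b>0$ and let $y=(\sqrt{2\ell_R}+b)^2=O(\log n)$. By (\ref{eq:phi}) and (\ref{eq:gap}), eventually
$$
\sqrt{|R|}\,|\rho|\ge\sqrt{\phi_\nu(\lambda)}\ge\sqrt{\phi_\nu(y)}\ge\sqrt y\left(1-{y\over2\nu}\right)=\sqrt{2\ell_R}+b-o(1).
$$
Thus $\sqrt{|R|}\,|\rho|-\sqrt{2\ell_R}\to\infty$.

Choose a scanned $S$ with $d:=d(R,S)\le1/(4k^2)$. By (\ref{eq:d}), $|S|\ge|R|/2$, so $\sqrt{2\ell_S}\le\sqrt{2\ell_R}+2$. Since $\ell_R\le k$, we also have $d\sqrt{2\ell_R}\le1$. By Chebyshev's inequality, the averages over $S$ of $X_i$, $Y_i$, $X_i^2$, $Y_i^2$ and $X_iY_i$ are within $O_p(|S|^{-1/2})$ of $0$, $0$, $1$, $1$ and $\rho|R\cap S|/|S|$, respectively. Therefore
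$$
\sqrt{|S|}\;r_S=(1-d)\sqrt{|R|}\,\rho+O_p(1).
$$
As $\sqrt{L_S}\ge|Z_S|\ge\sqrt{|S|}\,|r_S|-\sqrt2$, we obtain
$$
\sqrt{L_S}-\sqrt{2\ell_S}\ge(1-d)\left(\sqrt{|R|}\,|\rho|-\sqrt{2\ell_R}\right)-O_p(1),
$$
which gives (\ref{eq:goal}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:small}]
The class $\Rcal(A)$ is empty unless $m\le A<2m$, in which case it has at most $2n/A$ members. This gives (\ref{eq:entropy}) and the counting condition. With $\ell=\log(n/m)$ we have $\sqrt\ell/m\to\infty$, which gives (\ref{eq:orig}).

The regions are disjoint, so the net used by $\tilde T^\ast$ contains all of them. Both tests therefore reject when $\max_SL_S$ exceeds its null quantile $\kappa$. Theorem \ref{th:emp} with $A=m$ shows that $\sqrt\kappa=\sqrt{2\ell}+o(1)$. On the correlated region, Lemma \ref{lem:alt} gives
$$
\sqrt{L_R}\le\sqrt{\left(2-{4-c\over m}\right)\ell}+O_p(1).
$$
Hence $\sqrt{L_R}-\sqrt\kappa\to_p-\infty$. The other regions have their joint null law, so they cause rejection with probability at most $\alpha$.
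\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower}]
We use the standard truncated second moment method. Write $\PP_0$ for the null law, $\PP_R$ for the alternative, $W_R=d\PP_R/d\PP_0$, and $\Delta\in[0,1]$ for the test. With $\Lambda_R=-|R|\log(1-\rho^2)$,
\begin{equation}
\label{eq:llr}
\log W_R={\Lambda_R\over2}+{\rho\over2}\sum_{i\in R}\left\{{(X_i+Y_i)^2\over2(1+\rho)}-{(X_i-Y_i)^2\over2(1-\rho)}\right\}.
\end{equation}
Under $\PP_R$ the fractions in braces are independent $\chi_1^2$ variables. So $\log W_R$ has mean $\Lambda_R/2$ and variance $|R|\rho^2\le\Lambda_R$.

For (i), let $\ell=\log(n/A)$ and take $N\ge c_3e^\ell$ disjoint regions in $\Rcal(A)$, each with its prescribed $\rho>0$. Then $\Lambda_R\le(2-\delta_n)\ell+2$. For fixed $\eta>0$, Chebyshev's inequality gives, uniformly over these regions,
$$
\PP_R\{W_R>\eta N\}\le{2\ell+2\over(\delta_n\ell/2-O(1))^2}\to0.
$$
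Under $\PP_0$, the average $\bar W=N^{-1}\sum_RW_R{\bf 1}\{W_R\le\eta N\}$ has independent terms, mean at most $1$ and variance at most $\eta$. The average power over the $N$ alternatives is thus at most
$$
\EE_0(\Delta\bar W)+o(1)\le\alpha+\sqrt\eta+o(1).
$$
Since $\eta$ is arbitrary, (i) follows.

In (ii), $\rho\to0$ and $|R|\rho^2=O(1)$. By (\ref{eq:llr}), $\log W_R$ has bounded mean and variance under $\PP_0$. Choose a constant $b$ with $\PP_0\{W_R<e^{-b}\}\le(1-\alpha)/2$. The type II error $\EE_0[(1-\Delta)W_R]$ is then at least $e^{-b}(1-\alpha)/2$.
\end{proof}

\section*{Appendix -- Auxiliary Results and Proofs}

Let $E_R\subset\RR^{\II}$ be the space of vectors that vanish outside $R$ and sum to zero. It has dimension $|R|-1$. With $P_R$ the orthogonal projection onto $E_R$ and $\|\cdot\|$ the Euclidean norm,
$$
r_R=\langle u_R,v_R\rangle,\qquad u_R={P_RX\over\|P_RX\|},\qquad v_R={P_RY\over\|P_RY\|}.
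$$
Each of $u_R$ and $v_R$ is uniform on the unit sphere of $E_R$. Under $H_0$, the vectors $X$ and $Y$ are independent. We begin with a single region.

\begin{lemma}
\label{lem:null}
Under $H_0$, for all $x\ge0$,
$$
{e^{-x/2}\over6\sqrt{x+1}}\le\PP\{L_R>x\}\le e^{-x/2}.
$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:null}]
Let $\nu=|R|-2$. Given $X$, the variable $r_R$ is a coordinate of a uniform unit vector in dimension $\nu+1$. Hence $1-r_R^2\sim{\rm Beta}(\nu/2,1/2)$, and $L_R$ has density
$$
f(y)={e^{-y/2}\over I_\nu\sqrt{\phi_\nu(y)}},\qquad I_\nu=\int_0^\infty{e^{-y/2}\over\sqrt{\phi_\nu(y)}}\,dy\le I_1=\pi.
$$
For the upper bound, integrate $f(x+y)\le e^{-x/2}f(y)$ over $y>0$. For the lower bound, integrate $f(y)\ge e^{-y/2}/(\pi\sqrt y)$ over $[x,x+1]$ and use $\pi\sqrt e<6$.
\end{proof}

For a random vector $w$, write $\|w\|_p=(\EE\|w\|^p)^{1/p}$. We recall that if $w$ is uniform on the unit sphere of an $m$-dimensional subspace, then for any fixed vector $a$ and any $p\ge2$,
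\begin{equation}
\label{eq:sphere}
\|\langle a,w\rangle\|_p\le\|a\|\sqrt{p/m}.
\end{equation}
Indeed, write $w=g/\|g\|$ with $g$ standard normal in the subspace. Since $\|g\|$ is independent of $w$, we have $\|g\|_p\|\langle a,w\rangle\|_p=\|\langle a,g\rangle\|_p\le\|a\|\sqrt p$, while $\|g\|_p\ge\|g\|_2=\sqrt m$. This is the only estimate needed to compare two regions.

\begin{lemma}
\label{lem:inc}
Under $H_0$, for any $R,S\subset\II$ with at least three elements each, and any $p\ge2$,
$$
\|Z_R-Z_S\|_p\le16p\sqrt{d(R,S)}.
$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:inc}]
Suppose first that $S\subset R$. Put $k=|R\setminus S|$ and $\gamma=\sqrt{k/(|R|-1)}$. Then $E_S\subset E_R$, and the orthogonal complement of $E_S$ in $E_R$ has an orthonormal basis $e_1,\ldots,e_k$. Since $u_S=P_Su_R/\|P_Su_R\|$,
$$
\|u_R-u_S\|^2=2\left(1-\|P_Su_R\|\right)\le2\left(1-\|P_Su_R\|^2\right)=2\sum_{i=1}^k\langle e_i,u_R\rangle^2.
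$$
The triangle inequality in $L^{p/2}$ and (\ref{eq:sphere}) give $\|u_R-u_S\|_p\le\gamma\sqrt{2p}$. The same bound holds for $v_R-v_S$. Now write
$$
r_R-r_S=\langle u_R-u_S,v_R\rangle+\langle u_S,v_R-v_S\rangle.
$$
Apply (\ref{eq:sphere}) to the first term given $X$, and to the second given $Y$. This yields
$$
\|r_R-r_S\|_p\le2\gamma\sqrt{2p}\,\sqrt{p/(|S|-1)}.
$$
Likewise $\|r_R\|_p\le\sqrt{p/(|R|-1)}$. As $\sqrt{|R|-2}-\sqrt{|S|-2}\le\sqrt k$, it follows that
$$
\|Z_R-Z_S\|_p\le\sqrt k\,\|r_R\|_p+\sqrt{|S|-2}\,\|r_R-r_S\|_p\le\gamma\sqrt p+2\sqrt2\,\gamma p\le4\gamma p.
$$

For general $R$ and $S$, compare each with $R\cup S$. For the pair $R\subset R\cup S$, (\ref{eq:d}) gives
$$
\gamma^2={|S\setminus R|\over|R\cup S|-1}\le{2|S\setminus R|\over|S|}\le4d(R,S).
$$
Hence $\|Z_{R\cup S}-Z_R\|_p\le8p\sqrt{d(R,S)}$. The same holds with $S$ in place of $R$, and we add the two bounds.
\end{proof}

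The last lemma concerns a correlated region and is not needed for Theorem \ref{th:emp}. It rests on the classical regression representation of $r_R$; see, e.g., \citet[Chapter 5]{muirhead1982}.

\begin{lemma}
\label{lem:alt}
If every pair in $R$ has correlation $\rho$, then, uniformly in $|R|\ge3$ and $|\rho|<1$,
$$
\sqrt{L_R}=\sqrt{-(|R|-2)\log(1-\rho^2)}+O_p(1).
$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:alt}]
Let $\nu=|R|-2$ and $\theta=\rho/\sqrt{1-\rho^2}$. On $R$ we have $Y=\sqrt{1-\rho^2}\,(\theta X+\xi)$, with $\xi$ standard normal and independent of $X$. Resolving $P_RY$ along $u_R$ and orthogonally to it gives
$$
{r_R\over\sqrt{1-r_R^2}}={\theta U+G\over V},
$$
where $U=\|P_RX\|\sim\chi_{\nu+1}$, $G=\langle u_R,\xi\rangle\sim N(0,1)$ and $V=\|P_R\xi-Gu_R\|\sim\chi_\nu$.

Let $h(s)=\sqrt{\log(1+s^2)}$, so that $\sqrt{L_R}=\sqrt\nu\,h((\theta U+G)/V)$. From $\log(1+s^2)\ge s^2/(1+s^2)$ we get $|h'(s)|\le\min\{1,1/|s|\}$ for $s\ne0$. Use the first bound to remove $G/V$, and the second to remove the factor $U/V$:
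$$
\left|\sqrt{L_R}-\sqrt\nu\,h(\theta)\right|\le{\sqrt\nu\over V}\,|G|+\sqrt\nu\left|\log{U\over V}\right|.
$$
The law of the right side depends only on $\nu$. Each of $\sqrt\nu/V$, $\sqrt\nu\log(U/\sqrt\nu)$ and $\sqrt\nu\log(V/\sqrt\nu)$ is almost surely finite, and converges in law as $\nu\to\infty$ by the central limit theorem. The right side is therefore tight over $\nu\ge1$. Since $h(\theta)^2=-\log(1-\rho^2)$, the lemma follows.
\end{proof}

\end{document}
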